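\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title{Testing the Non-negative Rank and Other Real Factorizations\\ with Polynomial Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
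\maketitle

\begin{abstract}
We show that the non-negative rank of a real matrix is testable. An adaptive algorithm distinguishes matrices of non-negative rank at most $d$ from matrices that are $\epsilon$-far from them using $\tilde O(d^4/\epsilon)$ queries, and a random sub-matrix of order $\tilde O(d^3/\epsilon)$ gives a test with one-sided error. For the positive semidefinite rank we get the same dependence on $\epsilon$ and a polynomial dependence on $d$. To our knowledge, no tester with query complexity independent of the size of the matrix was known for either rank.

We also prove that the optimum of every dense constraint satisfaction problem with semialgebraic constraints over $\R^d$ can be estimated to within $\epsilon$ with $\poly(d,1/\epsilon)$ queries. Hence the distance to non-negative, positive semidefinite, sign or tensor rank at most $d$ can be estimated with polynomially many queries. Our starting point is the method of cores and candidates, by which Parnas recently tested the binary rank.
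\end{abstract}

\section{Introduction}

The rank of a matrix is the smallest inner dimension of a factorization. Restricting the factors gives other rank functions, and here we study those whose factors range over a continuum.

The {\em non-negative rank} of an $n\times m$ real matrix $M$ is the least $d$ such that $M_{i,j}=a_i\cdot b_j$ for some vectors $a_i,b_j\in\R^d$ with non-negative coordinates. The {\em positive semidefinite (psd) rank} is the least $d$ such that $M_{i,j}=\operatorname{tr}(a_ib_j)$ for some psd matrices $a_i,b_j$ of size $d\times d$. Both are infinite if $M$ has a negative entry. For the slack matrix of a polytope, they give the size of its smallest linear and semidefinite extended formulation, respectively~\cite{Yan,FMPTW,GPT}. Computing the non-negative rank is $NP$-hard~\cite{Vav}.

We consider these ranks in the framework of property testing~\cite{RS,GGR}. Let $\dist(M,M')$ be the fraction of entries in which $M$ and $M'$ differ. We say that $M$ is {\em $\epsilon$-far} from a class of real matrices if $\dist(M,M')\geq\epsilon$ for all $M'$ in the class. A query returns the exact value of one entry.

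\begin{definition}
A {\em tester} for a rank function receives $d\geq1$, $0<\epsilon\leq1$ and query access to $M$. With probability at least $2/3$, it must accept if $M$ has rank at most $d$, and reject if $M$ is $\epsilon$-far from the matrices of rank at most $d$. It has {\em one-sided error} if it never rejects in the first case. It is {\em non-adaptive} if all queries are chosen before any answer is seen.
\end{definition}

Krauthgamer and Sasson~\cite{KS} tested the real rank with $O(d^2/\epsilon^2)$ queries. This was lowered to $O(d^2/\epsilon)$ adaptive queries by Li, Wang and Woodruff~\cite{LWW}, and to $\tilde O(d^2/\epsilon)$ non-adaptive queries by Balcan, Li, Woodruff and Zhang~\cite{BLWZ}. Parnas, Ron and Shraibman~\cite{PRS} gave a polynomial tester for the Boolean rank and an exponential one for the binary rank, which Bshouty~\cite{Bsh23} improved. Recently Parnas~\cite{Par} tested the binary rank with $O(d^3\log(d+1)/\epsilon^2)$ queries. See also Bshouty~\cite{Bsh26} for the non-adaptive one-sided setting.

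Of the four rank functions discussed in~\cite{Par}, this leaves the non-negative rank. For real matrices we know of no earlier tester for it, or for the psd rank, with query complexity bounded by any function of $d$ and $\epsilon$. There are two obstacles. First, a row has infinitely many possible factors, so decompositions cannot be enumerated as they are for the binary rank. Second, there is no analogue of a nonzero minor: Moitra~\cite{Moi} showed that the number of rows needed to certify that the non-negative rank exceeds $d$ is not bounded in terms of $d$. We prove the following.

\begin{theorem}\label{thm:adaptive}
There is an adaptive two-sided error tester for the non-negative rank with query complexity $O\bigl(d^3(d+\log(1/\epsilon))/\epsilon\bigr)$, and one for the psd rank with query complexity $\tilde O(d^{12}/\epsilon)$.
\end{theorem}

\begin{theorem}\label{thm:onesided}
If $M$ is $\epsilon$-far from non-negative rank at most $d$, then with probability at least $2/3$, a random sub-matrix with $O\bigl(d^2(d+\log(1/\epsilon))/\epsilon\bigr)$ rows and columns has non-negative rank greater than $d$. The same holds for the psd rank with $\tilde O(d^{10}/\epsilon)$ rows and columns. Hence both ranks have non-adaptive one-sided error testers with polynomial query complexity.
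\end{theorem}

The dependence on $\epsilon$ in Theorem~\ref{thm:adaptive} is optimal up to the logarithm. Indeed, $\Omega(1/\epsilon)$ queries are needed to tell a large zero matrix from one in which a random $2\epsilon$-fraction of the rows have generic positive entries. We do not claim that the powers of $d$ are optimal.

Our next result needs no linear structure, and it estimates the distance itself. A {\em system} $\Phi$ of type $(k,d,s,\Delta)$, where $k\geq2$, has a set $V$ of $N$ variables with values in $\R^d$, and a constraint $\phi_e\subseteq(\R^d)^k$ for every $e\in V^k$. Membership in $\phi_e$ is a Boolean function of the signs of at most $s$ real polynomials of degree at most $\Delta$. The polynomials and the function may depend on $e$, and a query to $e$ returns them. Let $\val(\Phi)$ be the least fraction of constraints violated by an assignment $V\to\R^d$. For a list $Q=(v_1,\ldots,v_p)$ of variables, $\Phi[Q]$ is the system on $p$ distinct variables in which the tuple $(i_1,\ldots,i_k)$ has the constraint $\phi_{(v_{i_1},\ldots,v_{i_k})}$.

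\begin{theorem}\label{thm:general}
For $0<\epsilon\leq1$ there is $p=\poly(k,d,\log(2s\Delta),1/\epsilon)$ such that the following hold for every system $\Phi$ of type $(k,d,s,\Delta)$.
\begin{enumerate}
\item A non-adaptive algorithm with at most $p$ queries estimates $\val(\Phi)$ to within $\epsilon+k^2/N$, with probability at least $9/10$.
\item If $Q$ consists of $p$ independent uniform variables, then $|\val(\Phi[Q])-\val(\Phi)|\leq\epsilon+k^2/N$ with probability at least $2/3$.
\end{enumerate}
\end{theorem}

Recall that the {\em sign rank} of a $\pm1$ matrix is the least rank of a real matrix with the same signs, and that the {\em rank of a tensor} is the least number of real rank one tensors that sum to it.

\begin{corollary}\label{cor:ranks}
The distance of a matrix to non-negative, psd or sign rank at most $d$ can be estimated to within $\epsilon$ with $\poly(d,1/\epsilon)$ non-adaptive queries. The sign rank also has a one-sided error tester with $\poly(d,1/\epsilon)$ queries. The distance of a tensor of order $k$ to rank at most $d$ can be estimated to within $\epsilon$ with $\poly(k,d,1/\epsilon)$ non-adaptive queries.
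\end{corollary}

For finite domains, results like Theorem~\ref{thm:general} are well known~\cite{GGR,AVKK,BHHS,AIM}, with bounds that grow with the size of the domain. Cohen-Addad et al.~\cite{CFG} gave approximation schemes for one dense problem over the reals, the Hamming distance to real rank $d$. They proposed extending their framework to other matrix factorizations and other constraint problems over the reals. Theorem~\ref{thm:general} handles all semialgebraic problems of this kind, for additive error. We do not address multiplicative error.

Theorem~\ref{thm:general} also applies to graphs. Gishboliner and Shapira~\cite{GS} proved a conjecture of Alon, that every semialgebraic graph property is testable with $\poly(1/\epsilon)$ queries. The degree of their polynomial depends on the property. We get an absolute degree, and a polynomial dependence on the dimension (Corollary~\ref{cor:graphs}).

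As in~\cite{Par}, it is the number of queries that is polynomial. The number of arithmetic operations on real numbers is exponential in a polynomial in the same parameters, and is independent of the size of the input.

\subsection*{Overview of our Algorithms}

We build on the key idea of Parnas~\cite{Par}. A small {\em core} of $M$ is found, and a decomposition of $M$ is summarized by a short {\em candidate}. Given a candidate, every row and column can choose its factor by looking only at its entries on the core. One sample then evaluates all candidates at once.

\begin{enumerate}
\item {\bf Find a core.} As in~\cite{LWW,Par}, we grow a nonsingular sub-matrix until it predicts almost all entries of $M$ by linear algebra.

\item {\bf Control the residual by a flag.} The product of two factors is the prediction plus a residual inner product. In~\cite{Par} the residual is made to vanish using one subspace, and the price is the square root of the prediction error. We use a chain of subspaces, and the price becomes linear. This gives $1/\epsilon$ in place of $1/\epsilon^2$.

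\item {\bf Count behaviors of candidates.} Our candidates are points of a real space of small dimension. Following Goldberg and Jerrum~\cite{GJ}, we count the ways in which they can behave on a sample, using sign patterns of polynomials.

\item {\bf Remove the linear structure.} For Theorem~\ref{thm:general} the core is random, a candidate gives real values to the core, and every variable chooses a best response. The existence of a good candidate follows from the hybrid argument of Goldreich, Goldwasser and Ron~\cite{GGR}. The additional point is to choose the best response so that it is defined by a formula with only two quantifier blocks, which keeps the count singly exponential.
\end{enumerate}

\section{Preliminaries}

We write $[t]=\{1,\ldots,t\}$, and $M[I,J]$ for the sub-matrix with rows $I$ and columns $J$. Random indices are uniform and independent. We use three standard results.

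\begin{lemma}[Sign patterns~\cite{War,PR}]\label{lem:signs}
Any $h\geq1$ real polynomials of degree at most $\Delta\geq1$ in $n_0$ variables take at most $(50\Delta h)^{n_0}$ sign patterns in $\{-,0,+\}^h$.
\end{lemma}

\begin{lemma}[Quantifier elimination~\cite{Ren}]\label{lem:qe}
Consider a formula over $\R$ with $n_0\geq1$ free variables and two quantifier blocks of sizes $n_1,n_2\geq1$. Let its quantifier-free part be a Boolean function of the signs of $h$ polynomials of degree at most $\Delta$, where $h,\Delta\geq2$. Then its truth value is determined by the signs of at most $(h\Delta)^{O(n_0n_1n_2)}$ polynomials in the free variables, of degree at most $(h\Delta)^{O(n_1n_2)}$. Such a formula without free variables can be decided with $(h\Delta)^{O(n_1n_2)}$ arithmetic operations, comparisons and evaluations of the Boolean function.
\end{lemma}

For a formula with one block we take $n_2=1$. Now let $\mathcal F$ be a family of subsets of a finite probability space with measure $\mu$. Its {\em growth function} $\Pi(q)$ is the maximal number of different intersections of its members with a set of at most $q$ points. Let $\hat\mu(F)$ be the fraction of $q$ independent samples that fall in $F$.

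\begin{lemma}[Uniform convergence~\cite{DL,BEHW}]\label{lem:vc}
\leavevmode
\begin{enumerate}
\item[(a)] $\E\sup_{F\in\mathcal F}|\hat\mu(F)-\mu(F)|\leq2\sqrt{2\ln(2\Pi(q))/q}$.
\item[(b)] For $\gamma>0$, the probability that some $F\in\mathcal F$ has $\mu(F)>\gamma$ and $\hat\mu(F)\leq\mu(F)/2$ is at most $8\,\Pi(2q)\,e^{-\gamma q/16}$.
\end{enumerate}
\end{lemma}

We treat the non-negative and psd ranks together. For a set $\cK\subseteq\R^D$ containing $0$, a {\em $\cK$-decomposition} of $M$ is a choice of $a_i,b_j\in\cK$ with $M_{i,j}=a_i\cdot b_j$ for all $i,j$. For the non-negative rank, $D=d$ and $\cK=\R_{\geq0}^d$. For the psd rank, $D=d^2$ and $\cK=\{LL^T\mid L\in\R^{d\times d}\}$. In both cases the rank is at most $d$ exactly when a $\cK$-decomposition exists, and then the real rank is at most $D$.

\section{Finding a real rank core}

This section recalls the first phase of~\cite{LWW,Par}, with our parameters. A {\em core} is a nonsingular $r\times r$ sub-matrix $P=M[I,J]$. It defines
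$$
u_i=M[i,J]\cdot P^{-1},\qquad v_j=M[I,j],\qquad \widehat M_{i,j}=u_i\cdot v_j .
$$
We allow $r=0$, in which case $\widehat M=0$. Let $\delta(I,J)=\Pr_{i,j}[M_{i,j}\neq\widehat M_{i,j}]$.

If $i\in I$ or $j\in J$, then $\widehat M_{i,j}=M_{i,j}$. Otherwise, by the Schur complement formula, bordering $P$ with row $i$ and column $j$ gives a matrix with determinant
\begin{equation}\label{eq:schur}
\det(P)\cdot(M_{i,j}-\widehat M_{i,j}).
\end{equation}
So any wrong prediction yields a larger core.

\algbox{
\textbf{Algorithm 1: Find a core of $M$, given $D$ and $\epsilon$.}
\begin{enumerate}
\item Let $\delta_0=\epsilon/(100D)$ and $I=J=\varnothing$.
\item \textbf{While $|I|\leq D$:} draw $\lceil\ln(12(D+1))/\delta_0\rceil$ random pairs $(i,j)$, and query $M[i,J]$, $M[I,j]$ and $M_{i,j}$ for each. If some pair has $M_{i,j}\neq\widehat M_{i,j}$, choose one such pair and add $i$ to $I$ and $j$ to $J$. Otherwise, return $M[I,J]$.
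\item \textbf{Reject}.
\end{enumerate}}

\begin{lemma}\label{lem:core}
Algorithm~1 makes $O(D^3\log(2D)/\epsilon)$ queries, and rejects only if the real rank of $M$ exceeds $D$. It returns a core with $\delta(I,J)>\delta_0$ with probability at most $1/12$.
\end{lemma}

\begin{proof}
By~\eqref{eq:schur}, $M[I,J]$ stays nonsingular, so rejection implies that the real rank exceeds $D$. There are at most $D+1$ rounds, and each pair costs at most $2D+1$ queries. A round that starts with $\delta(I,J)>\delta_0$ sees no wrong prediction with probability at most $1/(12(D+1))$. A union bound over the rounds finishes the proof.
\end{proof}

\section{Using the core to test the non-negative and psd ranks}

Fix a core $M[I,J]$ of size $r\leq D$. Suppose that $a_i,b_j$ form a $\cK$-decomposition of $M$, and let $X$ be the $r\times D$ matrix whose rows are the $a_i$ with $i\in I$. Then $Xb_j=v_j$ for all $j$. Hence the {\em residual vectors} $x_i=a_i-u_iX$ satisfy
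\begin{equation}\label{eq:residual}
x_i\cdot b_j=M_{i,j}-\widehat M_{i,j}.
\end{equation}
So if the core is accurate, then most residual vectors are orthogonal to most column factors. We need a short description of this fact.

\subsection{Making the residual product vanish along a flag}

Let $\mathbf x,\mathbf y$ be independent random vectors in $\R^D$ that are nonorthogonal with probability $\delta$. Lemma~7 of~\cite{Par} finds a subspace $W$ such that $\mathbf x\in W$ and $\mathbf y\in W^\perp$, except with probability $2\sqrt{D\delta}$. A related statement for Boolean matrices is due to Gavinsky and Lovett~\cite{GL}. The square root is unavoidable even for $D=1$, as is seen when each vector is nonzero with probability $\sqrt\delta$. We run the greedy construction of~\cite{Par} to its end and keep all the intermediate subspaces.

\begin{lemma}\label{lem:flag}
Let $\mathbf x,\mathbf y\in\R^D$ be independent and finitely supported, with $\Pr[\mathbf x\cdot\mathbf y\neq0]\leq\delta$. There are vectors $w_1,\ldots,w_D$ such that the subspaces $W_\ell=\spn\{w_1,\ldots,w_\ell\}$, $0\leq\ell\leq D$, satisfy
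$$
\Pr\bigl[\text{there is $\ell$ with $\mathbf x\in W_\ell$ and $\mathbf y\in W_\ell^\perp$}\bigr]\geq1-D\delta .
$$
\end{lemma}

\begin{proof}
Put $f(w)=\Pr[w\cdot\mathbf y\neq0]$, so that $\E f(\mathbf x)\leq\delta$. Given $W_{h-1}$, let $w_h$ minimize $f$ among the vectors in the support of $\mathbf x$ that lie outside $W_{h-1}$. If there are none, let $w_h=0$. In both cases
$$
\Pr[\mathbf x\notin W_{h-1}]\cdot f(w_h)\leq\E f(\mathbf x)\leq\delta .
$$
The dimension grows at each step until the support is exhausted, so $\mathbf x\in W_D$ always.

Let $\ell$ be the least index with $\mathbf x\in W_\ell$. If $\mathbf y\notin W_\ell^\perp$, then some $h\leq\ell$ has $w_h\cdot\mathbf y\neq0$, and this $h$ also has $\mathbf x\notin W_{h-1}$. For a fixed $h$ these two events are independent, so both occur with probability at most $\delta$. Now sum over $h\in[D]$.
\end{proof}

\subsection{Candidates}

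\begin{definition}
A {\em candidate} is a tuple $\cC=(X,w_1,\ldots,w_D)$, where $X\in\R^{r\times D}$ and $w_h\in\R^D$ are arbitrary. Let $W_\ell=\spn\{w_1,\ldots,w_\ell\}$.
\begin{itemize}
\item The {\em level} $\alpha(i)$ of row $i$ is the least $\ell\in\{0,\ldots,D\}$ for which some $a\in\cK$ lies in $u_iX+W_\ell$. It is $D+1$ if there is no such $\ell$.
\item The {\em level} $\beta(j)$ of column $j$ is the largest $\ell\in\{0,\ldots,D\}$ for which some $b\in\cK\cap W_\ell^\perp$ has $Xb=v_j$. It is $-1$ if there is no such $\ell$.
\end{itemize}
A pair $(i,j)$ is {\em good} if $\alpha(i)\leq\beta(j)$, and {\em bad} otherwise. Let $\rho_{\cC}$ be the fraction of bad pairs.
\end{definition}

Whether $(i,j)$ is good depends only on $\cC$, the core, $M[i,J]$ and $M[I,j]$. The next two lemmas relate $\rho_{\cC}$ to the distance of $M$ from the property.

\begin{lemma}\label{lem:sound}
For every candidate there is a matrix $M'$ with a $\cK$-decomposition such that $M'_{i,j}=\widehat M_{i,j}$ for all good pairs. In particular, $\dist(M,M')\leq\rho_{\cC}+\delta(I,J)$.
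\end{lemma}

\begin{proof}
Let $a_i\in\cK$ witness the level of row $i$, and let $b_j\in\cK$ witness the level of column $j$. Use the zero vector when there is no witness. Set $M'_{i,j}=a_i\cdot b_j$. If $(i,j)$ is good, then $a_i-u_iX\in W_{\alpha(i)}\subseteq W_{\beta(j)}$, and $b_j$ is orthogonal to $W_{\beta(j)}$. Therefore $a_i\cdot b_j=u_iXb_j=u_i\cdot v_j=\widehat M_{i,j}$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $M$ has a $\cK$-decomposition, then some candidate has $\rho_{\cC}\leq D\cdot\delta(I,J)$.
\end{lemma}

\begin{proof}
Take $X$ and $x_i$ as in~\eqref{eq:residual}. For random $i$ and $j$, the vectors $x_i$ and $b_j$ are independent, and are nonorthogonal with probability $\delta(I,J)$. Choose $w_1,\ldots,w_D$ by Lemma~\ref{lem:flag}. If $x_i\in W_\ell$ and $b_j\in W_\ell^\perp$, then $a_i$ and $b_j$ witness that $\alpha(i)\leq\ell\leq\beta(j)$.
\end{proof}

\subsection{Counting the behaviors of the candidates}

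Each candidate defines a set of bad pairs in $[n]\times[m]$. Let $\Pi$ be the growth function of this family of sets.

\begin{lemma}\label{lem:count}
For every $M$ and every core of size at most $D$, we have $\Pi(q)\leq(Kq)^{2D^2}$, where $K\geq2$ depends only on $d$. We may take $\log K=O(d)$ for the non-negative rank, and $\log K=O(D^3\log(2D))$ for the psd rank.
\end{lemma}

\begin{proof}
A candidate has at most $2D^2$ real coordinates. By Lemma~\ref{lem:signs}, it suffices to show that for each pair $(i,j)$, the levels $\alpha(i)$ and $\beta(j)$ are determined by the signs of $K^{O(1)}$ polynomials of degree $K^{O(1)}$ in these coordinates, with $K$ of the stated size.

Consider first the non-negative rank. We have $\beta(j)\geq\ell$ exactly when the system
$$
b\geq0,\qquad Xb=v_j,\qquad w_h\cdot b=0\quad(h\leq\ell)
$$
is feasible. By Farkas' lemma, $\alpha(i)>\ell$ exactly when the system
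$$
b\geq0,\qquad (u_iX)\cdot b=-1,\qquad w_h\cdot b=0\quad(h\leq\ell)
$$
is feasible. A system $b\geq0$, $Eb=f$ is feasible if and only if $f$ is a non-negative combination of a linearly independent set of columns of $E$. The signs of the minors of $(E\,|\,f)$ determine which sets of columns are independent and which of them span $f$. By Cramer's rule they also determine the signs of the coefficients. Hence they determine feasibility.

For all $\ell$, the minors involved are minors of the two augmented matrices for $\ell=d$. Each of these has at most $2d$ rows and $d+1$ columns, and its entries have degree at most $1$ in the candidate. This gives at most $2^{3d+2}$ polynomials of degree at most $d+1$.

For the psd rank, the condition $\alpha(i)\leq\ell$ says that there are $L\in\R^{d\times d}$ and $c\in\R^\ell$ with $LL^T=u_iX+\sum_{h\leq\ell}c_hw_h$. The condition $\beta(j)\geq\ell$ says that there is $L$ for which $b=LL^T$ satisfies $Xb=v_j$ and $w_h\cdot b=0$ for $h\leq\ell$. These are $2(D+1)$ existential formulas, each with at most $2D$ quantified variables and at most $2D$ equations of degree at most $3$. Lemma~\ref{lem:qe} gives $(2D)^{O(D^3)}$ polynomials of degree $(2D)^{O(D)}$.
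\end{proof}

\subsection{The testing algorithms}

Let $q$ be the least integer with $q\geq4D$ and
\begin{equation}\label{eq:q}
8\,(q+1)^{2D}\,(2Kq)^{2D^2}\,e^{-\epsilon q/64}\leq1/12 .
\end{equation}
Then $q=O\bigl((D^2/\epsilon)\log(KD/\epsilon)\bigr)$. This is $O\bigl(d^2(d+\log(1/\epsilon))/\epsilon\bigr)$ for the non-negative rank and $\tilde O(d^{10}/\epsilon)$ for the psd rank.

\algbox{
\textbf{Algorithm 2: Test $M$ for a $\cK$-decomposition, given $\epsilon$.}
\begin{enumerate}
\item Run Algorithm~1. If it rejects, \textbf{reject}. Otherwise let $M[I,J]$ be its core.
\item Draw $q$ random pairs $(i_t,j_t)$, and query $M[i_t,J]$ and $M[I,j_t]$ for each.
\item \textbf{Accept} if there is a candidate for which at most $\epsilon q/4$ of these pairs are bad. Otherwise, \textbf{reject}.
\end{enumerate}}

Step~3 makes no queries. It is an existential sentence about the candidate and the witnesses of the sampled rows and columns, so it can be decided by Lemma~\ref{lem:qe}.

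\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Algorithm~2 makes $O(D^3\log(2D)/\epsilon)+2Dq$ queries, which gives the stated bounds. By Lemma~\ref{lem:core}, except with probability $1/12$, Algorithm~1 either rejects or returns a core with $\delta(I,J)\leq\delta_0$. Condition on such an outcome. The pairs of Step~2 are independent of it.

Suppose that $M$ has a $\cK$-decomposition. Then Algorithm~1 does not reject, and Lemma~\ref{lem:complete} gives a candidate with $\rho_{\cC}\leq\epsilon/100$. By Markov's inequality, more than $\epsilon q/4$ sampled pairs are bad for it with probability at most $1/25$.

Suppose that $M$ is $\epsilon$-far and that a core was returned. By Lemma~\ref{lem:sound}, every candidate has $\rho_{\cC}\geq\epsilon-\delta_0>\epsilon/2$. So the algorithm accepts only if, for some candidate, the sampled fraction of bad pairs is at most $\rho_{\cC}/2$. By Lemma~\ref{lem:vc}(b), Lemma~\ref{lem:count} and~\eqref{eq:q}, this has probability at most $8(2Kq)^{2D^2}e^{-\epsilon q/32}\leq1/12$.

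In both cases the total error probability is less than $1/3$.
\end{proof}

For one-sided error we take the core from inside the sample, and pay for this choice by a union bound, as in sample compression arguments~\cite{LW}.

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Draw $q$ random pairs $(i_t,j_t)$, and let $S$ be the $q\times q$ matrix with $S_{t,t'}=M_{i_t,j_{t'}}$. The tester accepts if $S$ has a $\cK$-decomposition. It always accepts when $M$ has one. Assume now that $M$ is $\epsilon$-far.

Suppose that $S$ has a decomposition $S_{t,t'}=a_t\cdot b_{t'}$. Its real rank $r$ is then at most $D$. Choose $I^*,J^*\subseteq[q]$ of size $r$ with $S[I^*,J^*]$ nonsingular. This is a core of $M$, and by~\eqref{eq:schur} it predicts every entry of $S$ correctly. Let $X$ have the rows $a_t$ with $t\in I^*$. Then $Xb_{t'}=v_{j_{t'}}$, and as in~\eqref{eq:residual}, every vector $a_t-u_{i_t}X$ is orthogonal to every $b_{t'}$. Let $w_1,\ldots,w_D$ span the same space as the vectors $a_t-u_{i_t}X$. For this candidate, $\alpha(i_t)\leq D=\beta(j_t)$ for all $t$. So no sampled pair lies in the set
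$$
F_{\cC}=\{(i,j)\mid (i,j)\text{ is bad for }\cC,\text{ or }M_{i,j}\neq\widehat M_{i,j}\}.
$$

We bound the probability that such $I^*,J^*,\cC$ exist. There are at most $(q+1)^{2D}$ choices of $I^*,J^*$. Fix one, and condition on the pairs at the positions $I^*\cup J^*$. We may assume that $S[I^*,J^*]$ is nonsingular. The core is now fixed, and at least $q-2D\geq q/2$ pairs are still independent and uniform.

By Lemma~\ref{lem:sound}, every $F_{\cC}$ has measure at least $\epsilon$. The sets $F_{\cC}$ are obtained from the sets of bad pairs by adding one fixed set, so their growth function is at most $\Pi$. By Lemma~\ref{lem:vc}(b) with $\gamma=\epsilon/2$, the remaining pairs miss some $F_{\cC}$ with probability at most $8(2Kq)^{2D^2}e^{-\epsilon q/64}$. By~\eqref{eq:q}, the tester accepts with probability at most $1/12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

For the sign rank, or for a general system, there is no linear prediction. We therefore use a different core, and keep the rest of the plan. Put $\lambda=\log(2s\Delta kd/\epsilon)$ and
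$$
L=\lceil2k^2/\epsilon\rceil,\qquad T=\lceil c\,k^2d\lambda/\epsilon^2\rceil,
$$
where $c$ is a sufficiently large absolute constant.

\subsection{A random core and its candidates}

We make the constraints closed, so that best responses can be chosen canonically. Each $\phi_e$ is a union of sets defined by prescribing the signs of its polynomials. For $0<\eta\leq1$, let $\phi_e^\eta$ be obtained by replacing each condition $f>0$ by $f\geq\eta$, and each condition $f<0$ by $f\leq-\eta$. Then $\phi_e^\eta$ is a closed subset of $\phi_e$, and every point of $\phi_e$ lies in $\phi_e^\eta$ for all small enough $\eta$. Membership in $\phi_e^\eta$ depends on the signs of at most $3s$ polynomials. Let $B_\eta=\{z\in\R^d\mid\eta\|z\|^2\leq1\}$.

We also make $L$ copies of each variable. Let $V'=V\times[L]$, and call $\ell$ the {\em label} of $(v,\ell)$. A tuple in $(V')^k$ inherits the constraint of its underlying variables. For $x:V'\to\R^d$, let $\cost_\eta(x)$ be the fraction of tuples $e\in(V')^k$ on which $x$ violates $\phi_e^\eta$.

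\begin{lemma}\label{lem:copies}
For all $\eta$ and $x:V'\to\R^d$, we have $\cost_\eta(x)\geq\val(\Phi)-k^2/N$.
\end{lemma}

\begin{proof}
Give each $v\in V$ the value of a random one of its copies, independently. A tuple of distinct variables is then violated with probability at most the fraction of its copies on which $x$ violates $\phi_e^\eta$. At most a $k^2/N$ fraction of the tuples repeat a variable. So the expected fraction of violated constraints is at most $\cost_\eta(x)+k^2/N$.
\end{proof}

A random {\em probe for label $\ell$} is a $k$-tuple with one empty position, chosen uniformly. Its other $k-1$ positions, called {\em slots}, hold independent uniform elements of $V\times([L]\setminus\{\ell\})$. For a probe $\tau$, let $\tau[v]$ be the tuple obtained by putting $(v,\ell)$ in the empty position. The {\em core} consists of $T$ independent probes for each label.

\begin{definition}
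A {\em candidate} $\cC$ consists of a number $\eta\in(0,1]$ and a value in $\R^d$ for every slot of the core. For $w=(v,\ell)\in V'$ and $z\in\R^d$, let $\nu_w(z)$ be the number of core probes $\tau$ for label $\ell$ such that $\phi^\eta_{\tau[v]}$ is violated when the slots take their values from $\cC$ and the empty position takes the value $z$. Let $x_{\cC}(w)$ be the lexicographically least minimizer of $\nu_w$ on $B_\eta$, and let $\cost(\cC)=\cost_\eta(x_{\cC})$.
\end{definition}

Since the constraints are closed, the minimizers of $\nu_w$ on $B_\eta$ form a nonempty compact set. So $x_{\cC}(w)$ is well defined. It is determined by $\cC$ and the $T$ constraints $\phi_{\tau[v]}$. A candidate has $H=LT(k-1)d+1$ real coordinates.

\begin{lemma}\label{lem:hybrid}
With probability at least $19/20$ over the core, some candidate has $\cost(\cC)\leq\val(\Phi)+\epsilon/2$.
\end{lemma}

\begin{proof}
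Let $x^*:V\to\R^d$ be an optimal assignment. Fix $\eta$ so small that all values of $x^*$ lie in $B_\eta$, and that $x^*$ satisfies $\phi_e^\eta$ whenever it satisfies $\phi_e$. Put $x^0(v,\ell)=x^*(v)$. Then $\cost_\eta(x^0)=\val(\Phi)$.

We define $\cC$ in rounds $\ell=1,\ldots,L$. In round $\ell$, each slot of a probe for label $\ell$ receives the value $x^{\ell-1}(w)$, where $w$ is the element it holds. This determines $x_{\cC}$ on the elements with label $\ell$. Let $x^\ell$ equal $x_{\cC}$ on these elements and $x^{\ell-1}$ on all others. Then $x^L=x_{\cC}$, and $x^{\ell-1}$ is independent of the probes for label $\ell$.

Condition on $x^{\ell-1}$. Let $g_v(z)$ be the probability, over a random probe $\tau$ for label $\ell$, that $\phi^\eta_{\tau[v]}$ is violated when the slots follow $x^{\ell-1}$ and the empty position has the value $z$. Let
$$
\xi_{\ell,v}=\sup_z\,\bigl|\nu_{(v,\ell)}(z)/T-g_v(z)\bigr| .
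$$
As $z$ ranges over $\R^d$, Lemma~\ref{lem:signs} shows that any $T$ probes have at most $(150s\Delta T)^d$ patterns of violations. By Lemma~\ref{lem:vc}(a) and the choice of $T$, we get $\E\,\xi_{\ell,v}\leq\epsilon/(160k)$. Since $x^\ell(v,\ell)$ minimizes $\nu_{(v,\ell)}$ on $B_\eta$, and $x^{\ell-1}(v,\ell)=x^*(v)\in B_\eta$,
$$
g_v\bigl(x^\ell(v,\ell)\bigr)\leq g_v\bigl(x^{\ell-1}(v,\ell)\bigr)+2\xi_{\ell,v}.
$$

Now compare $x^\ell$ and $x^{\ell-1}$ on a random tuple. They agree if it has no element with label $\ell$. It has two or more such elements with probability at most $k^2/(2L^2)$. It has exactly one with probability at most $k/L$, and given this, it is distributed as $\tau[v]$ for a random probe $\tau$ and a random $v$. Hence
$$
\cost_\eta(x^\ell)-\cost_\eta(x^{\ell-1})\leq\frac{2k}{L}\cdot\frac1N\sum_{v\in V}\xi_{\ell,v}+\frac{k^2}{2L^2}.
$$
Sum over $\ell$. The second terms add up to at most $\epsilon/4$. The first terms add up to a non-negative random variable with expectation at most $\epsilon/80$, which exceeds $\epsilon/4$ with probability at most $1/20$.
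\end{proof}

\begin{lemma}\label{lem:count2}
Fix the core, and associate with each candidate the set of tuples $e\in(V')^k$ on which $x_{\cC}$ violates $\phi_e^\eta$. The growth function of this family satisfies $\ln\Pi(q)=O(H^2kd^2\lambda+H\ln q)$.
\end{lemma}

\begin{proof}
Let $e=(w_1,\ldots,w_k)$. The assignment $x_{\cC}$ violates $\phi_e^\eta$ if and only if there exist $z_1,\ldots,z_k\in\R^d$ such that for all $z\in\R^d$ the following hold:
\begin{itemize}
\item $z_1,\ldots,z_k\in B_\eta$ and $(z_1,\ldots,z_k)\notin\phi_e^\eta$.
\item If $z\in B_\eta$, then for each $a\in[k]$, the vector $(\nu_{w_a}(z_a),z_a)$ is lexicographically at most $(\nu_{w_a}(z),z)$.
\end{itemize}
This formula has $H$ free variables and two blocks, of sizes $kd$ and $d$. Its quantifier-free part is a Boolean function of the signs of $O(k(sT+d))$ polynomials of degree at most $\max(\Delta,3)$. By Lemma~\ref{lem:qe}, it is determined by the signs of $2^{O(Hkd^2\lambda)}$ polynomials in the candidate, of degree $2^{O(kd^2\lambda)}$. Apply Lemma~\ref{lem:signs} to the polynomials of all $q$ tuples together.
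\end{proof}

\subsection{The estimation algorithm}

By Lemma~\ref{lem:count2}, there is $q'=\poly(k,d,\lambda,1/\epsilon)$ with $2\sqrt{2\ln(2\Pi(q'))/q'}\leq\epsilon/40$ for every system of the given type and every core.

\algbox{
\textbf{Algorithm 3: Estimate $\val(\Phi)$, given $\epsilon$.}
\begin{enumerate}
\item Draw the core, and independently draw $q'$ random tuples from $(V')^k$.
\item For each sampled tuple $e$, query $\phi_e$. For each element $(v,\ell)$ of $e$, query $\phi_{\tau[v]}$ for all core probes $\tau$ for label $\ell$.
\item Output the minimum, over all candidates $\cC$, of the fraction of sampled tuples $e$ on which $x_{\cC}$ violates $\phi_e^\eta$.
\end{enumerate}}

Step~3 reduces to $q'+1$ sentences with two quantifier blocks, built as in Lemma~\ref{lem:count2} with the candidate added to the existential block. These can be decided by Lemma~\ref{lem:qe}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
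Algorithm~3 is non-adaptive and makes at most $q'(kT+1)$ queries. By Lemma~\ref{lem:vc}(a) and Markov's inequality, with probability at least $19/20$ the sampled fraction is within $\epsilon/2$ of $\cost(\cC)$ for all candidates at once. In this case Lemma~\ref{lem:copies} shows that the output is at least $\val(\Phi)-k^2/N-\epsilon/2$. If the conclusion of Lemma~\ref{lem:hybrid} also holds, then the output is at most $\val(\Phi)+\epsilon$. This proves the first item.

For the second item we run the algorithm inside the sample, in the spirit of Goldreich and Trevisan~\cite{GT}. Use accuracy $\epsilon/3$. The algorithm draws a polynomial number $R$ of independent uniform variables. Its output depends on these variables only through the answers to its queries. Let $p\geq\max(10R^2,3k^2/\epsilon)$, draw the list $Q$, and let $Z$ be the output of the algorithm on $\Phi[Q]$.

By the first item, $|Z-\val(\Phi[Q])|\leq2\epsilon/3$ except with probability $1/10$. Except with probability $1/20$, the $R$ positions of $Q$ drawn by the algorithm are distinct. Given this, the variables at these positions are independent and uniform in $V$, so $Z$ is distributed as the output on $\Phi$. Hence $|Z-\val(\Phi)|\leq\epsilon/3+k^2/N$ except with probability $1/20+1/10$. Both estimates hold with probability at least $3/4$, and the triangle inequality completes the proof.
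\end{proof}

\subsection{Applications to ranks and to graphs}

\begin{proof}[Proof of Corollary~\ref{cor:ranks}]
View the input as a tensor $M$ with index set $[n_1]\times\cdots\times[n_k]$, where $k=2$ for matrices. Each index of each mode is to receive a real vector, and each entry imposes a condition on the $k$ vectors of its indices:
\begin{center}
\begin{tabular}{lll}
Rank & Vectors & Condition\\ \hline
non-negative & $a,b\in\R^d$ & $\sum_h a_h^2b_h^2=M_{i,j}$\\
psd & $A,B\in\R^{d\times d}$ & $\operatorname{tr}(AA^TBB^T)=M_{i,j}$\\
sign & $a,b\in\R^d$ & $M_{i,j}\,(a\cdot b)>0$\\
tensor & $a^1,\ldots,a^k\in\R^d$ & $\sum_h a^1_h\cdots a^k_h=M_{i_1,\ldots,i_k}$
\end{tabular}
\end{center}
The least fraction of violated conditions equals the distance $\sigma$ to rank at most $d$. For the sign rank, note that a small generic perturbation removes all zero products and keeps every satisfied condition.

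Let $V=[n_1]\times\cdots\times[n_k]\times[N_0]$, where $N_0\geq3k^2/\epsilon$. Each variable holds one vector for each mode. The constraint on $(v^1,\ldots,v^k)$ is the condition of the entry $(v^1_1,\ldots,v^k_k)$, applied to the $a$'th vector of $v^a$ for each $a\in[k]$. One query to this system $\Phi$ costs one query to $M$.

An optimal choice of vectors for $M$ gives an assignment to $V$, so $\val(\Phi)\leq\sigma$. Conversely, take an assignment to $V$. Independently for each mode $a$ and index $i$, choose a random $v$ with $v_a=i$, and give $i$ the $a$'th vector of $v$. The expected fraction of violated conditions equals the fraction of constraints violated by the assignment. So $\val(\Phi)=\sigma$, and the first item of Theorem~\ref{thm:general}, with accuracy $\epsilon/3$, gives the estimates.

For the one-sided tester, a random list $Q$ specifies $p$ random rows and $p$ random columns. Accept if their sub-matrix has sign rank at most $d$. In that case $\val(\Phi[Q])=0$. If $\sigma\geq\epsilon$, then the second item of Theorem~\ref{thm:general} shows that this has probability at most $1/3$.
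\end{proof}

Finally, let $\phi\subseteq\R^d\times\R^d$ be a symmetric relation determined by the signs of $s$ polynomials of degree at most $\Delta$. A graph has the {\em semialgebraic property} defined by $\phi$ if its vertices can be mapped to $\R^d$ so that two distinct vertices are adjacent exactly when their images satisfy $\phi$. An example is the property of being an intersection graph of unit balls in $\R^d$. Distance between graphs is the distance between their adjacency matrices.

\begin{corollary}\label{cor:graphs}
Every such property has a one-sided error tester, and its distance can be estimated to within $\epsilon$, with $\poly(d,\log(2s\Delta),1/\epsilon)$ non-adaptive queries. The polynomial does not depend on the property.
\end{corollary}

\begin{proof}
If there are fewer than $12/\epsilon$ vertices, read the whole graph. Otherwise, give an ordered pair of distinct vertices the constraint $\phi$ if it is an edge, and the complement of $\phi$ if it is not. Give the pairs $(v,v)$ the trivial constraint. Then $\val(\Phi)$ is the distance of the graph from the property. Moreover, $\val(\Phi[Q])=0$ whenever the subgraph induced by $Q$ has the property. The tester accepts exactly when this subgraph has the property, and both claims follow from Theorem~\ref{thm:general} with accuracy $\epsilon/3$.
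\end{proof}

\section*{Declaration of generative AI usage}

This manuscript, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\begin{thebibliography}{99}\small

\bibitem{AIM} S.~Aaronson, R.~Impagliazzo and D.~Moshkovitz. AM with multiple Merlins. In {\em CCC}, 2014.

\bibitem{AVKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski. Random sampling and approximation of MAX-CSPs. {\em J. Comput. Syst. Sci.}, 67, 2003.

\bibitem{BLWZ} M.-F.~Balcan, Y.~Li, D.~P.~Woodruff and H.~Zhang. Testing matrix rank, optimally. In {\em SODA}, 2019.

\bibitem{BHHS} B.~Barak, M.~Hardt, T.~Holenstein and D.~Steurer. Subsampling mathematical relaxations and average-case complexity. In {\em SODA}, 2011.

\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~K.~Warmuth. Learnability and the Vapnik--Chervonenkis dimension. {\em J. ACM}, 36, 1989.

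\bibitem{Bsh23} N.~H.~Bshouty. On property testing of the binary rank. In {\em MFCS}, 2023.

\bibitem{Bsh26} N.~H.~Bshouty. Nonadaptive one-sided testing of binary rank. arXiv:2611.14163, 2026.

\bibitem{CFG} V.~Cohen-Addad, C.~Fan, S.~Ghoshal, E.~Lee, A.~de Mesmay, A.~Newman and T.~C.~Wang. A PTAS for $\ell_0$-low rank approximation: solving dense CSPs over reals. In {\em SODA}, 2024.

\bibitem{DL} L.~Devroye and G.~Lugosi. {\em Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{FMPTW} S.~Fiorini, S.~Massar, S.~Pokutta, H.~R.~Tiwary and R.~de Wolf. Exponential lower bounds for polytopes in combinatorial optimization. {\em J. ACM}, 62, 2015.

\bibitem{GL} D.~Gavinsky and S.~Lovett. En route to the log-rank conjecture: new reductions and equivalent formulations. In {\em ICALP}, 2014.

\bibitem{GS} L.~Gishboliner and A.~Shapira. Removal lemmas with polynomial bounds. In {\em STOC}, 2017.

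\bibitem{GJ} P.~W.~Goldberg and M.~R.~Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. {\em Machine Learning}, 18, 1995.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. {\em J. ACM}, 45, 1998.

\bibitem{GT} O.~Goldreich and L.~Trevisan. Three theorems regarding testing graph properties. {\em Random Structures Algorithms}, 23, 2003.

\bibitem{GPT} J.~Gouveia, P.~A.~Parrilo and R.~R.~Thomas. Lifts of convex sets and cone factorizations. {\em Math. Oper. Res.}, 38, 2013.

\bibitem{KS} R.~Krauthgamer and O.~Sasson. Property testing of data dimensionality. In {\em SODA}, 2003.

\bibitem{LWW} Y.~Li, Z.~Wang and D.~P.~Woodruff. Improved testing of low rank matrices. In {\em KDD}, 2014.

\bibitem{LW} N.~Littlestone and M.~K.~Warmuth. Relating data compression and learnability. Manuscript, 1986.

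\bibitem{Moi} A.~Moitra. An almost optimal algorithm for computing nonnegative rank. {\em SIAM J. Comput.}, 45, 2016.

\bibitem{Par} M.~Parnas. Testing the binary rank with polynomial query complexity. arXiv:2609.10496, 2026.

\bibitem{PRS} M.~Parnas, D.~Ron and A.~Shraibman. Property testing of the Boolean and binary rank. {\em Theory Comput. Syst.}, 65, 2021.

\bibitem{PR} R.~Pollack and M.-F.~Roy. On the number of cells defined by a set of polynomials. {\em C. R. Acad. Sci. Paris}, 316, 1993.

\bibitem{Ren} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I--III. {\em J. Symbolic Comput.}, 13, 1992.

\bibitem{RS} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. {\em SIAM J. Comput.}, 25, 1996.

\bibitem{Vav} S.~A.~Vavasis. On the complexity of nonnegative matrix factorization. {\em SIAM J. Optim.}, 20, 2010.

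\bibitem{War} H.~E.~Warren. Lower bounds for approximation by nonlinear manifolds. {\em Trans. Amer. Math. Soc.}, 133, 1968.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. {\em J. Comput. Syst. Sci.}, 43, 1991.

\end{thebibliography}

\end{document}
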